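\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Bor}{\mathbf{B}}

\title{Enumeration of partitions via the graph of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the theorems of Graffeo, Monavari, Moschetti and Ricolfi on generating functions of higher dimensional partitions with constrained embedding dimension and socle. Each theorem is read off the graph whose edges are the quadrics of a partition. The two main theorems take one counting argument each and need no inversion formula. The count of hydral partitions reduces to the fact that a connected graph with as many edges as vertices has only one cycle.
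\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{higher dimensional partition} is a finite set of monomials which is closed under taking divisors. In two and three variables these objects are counted by the product formulas of Euler and MacMahon. From four variables on, the product proposed by MacMahon fails \cite{Atkin}. One way to obtain exact values nonetheless is to reduce the count to smaller classes of partitions. This approach goes back to Atkin, Bratley, Macdonald and McKay \cite{Atkin}, and was developed by Govindarajan \cite{Gov} and by Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR}, who reached size $30$ in every dimension. See \cite{Bal} for a recent method in fixed dimension.

In this paper we give simpler proofs of the two main theorems of \cite{GMMR}, which are Theorems \ref{A} and \ref{B} below. The same method covers the other two theorems announced there, Theorems \ref{C} and \ref{D}. All four results are due to the authors of \cite{GMMR}, and we use none of their lemmas.\footnote{References and comparisons are to the arXiv version of \cite{GMMR}. We have not seen the 2026 revision cited in \cite{Bal}.}

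We regard the variables of a partition as vertices and its quadrics as edges. The partition then splits along the connected components of this graph. In another language, this is Govindarajan's decomposition of a skew Ferrers diagram into irreducible ones \cite[Sec.~2.5]{Gov}.

\subsection{Refined partition counting}

\subsubsection{Exact embedding dimension}
Let $y^k_d$ count the partitions of size $d$ in $k$ variables which contain all $k$ variables, and put
\[
\mathsf Y_e(t)=\sum_{j\geqslant0}y^{j+1}_{j+e+2}\,t^j .
\]

\begin{thm}[{\cite[Thm.~3.4]{GMMR}}]\label{A}
For every integer $e>0$, the series $\mathsf Y_e(t)$ is the rational function
\[
\mathsf Y_e(t)=\frac{\sum_{h=0}^{2e-1}\gamma_h^{(e)}t^h}{(1-t)^{2e+1}},
\qquad
\gamma^{(e)}_h=\sum_{j=0}^h(-1)^{h+j}\binom{2e+1}{h-j}y^{j+1}_{j+e+2}.
\]
\end{thm}

The proof in \cite{GMMR} passes to a second family of numbers, expands the numerator, inverts the passage, and concludes with a binomial identity quoted from earlier work. We observe instead that for $h\geqslant 2e$ the sum $\gamma_h^{(e)}$ is the inclusion--exclusion count of an empty set. The only input is that $e$ quadrics involve at most $2e$ variables. Govindarajan used the same bound to show that $y^k_{k+e+1}$ is a polynomial in $k$ of degree $2e$ vanishing at $0$ \cite[Sec.~2.5]{Gov}, from which Theorem \ref{A} can also be deduced by taking finite differences.

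\subsubsection{No socle in degree 1}
The \emph{socle} of a partition is the set of its maximal monomials. Let $c^k_e$ count those partitions, among the ones counted by $y^k_{k+e+1}$, whose socle lies in degree at least $2$. For an integer $x\geqslant0$, put
\begin{equation}\label{eq:a}
\mathsf C_x(t)=\sum_{n\geqslant0}a_nt^n,\qquad
a_n=\begin{cases}
c^{2n+1}_{n+(x+1)/2}&\text{if $x$ is odd},\\[3pt]
c^{2n+2}_{n+1+x/2}&\text{if $x$ is even}.
\end{cases}
\end{equation}
Thus $\mathsf C_x(t)$ lists the numbers $c_e^k$ with $k\geqslant 1$ and $2e-k=x$. Its \emph{Borel transform} is $\Bor(\mathsf C_x(t))=\sum_n a_nt^n/n!$.

\begin{thm}[{\cite[Thm.~3.7]{GMMR}}]\label{B}
Let $x\geqslant0$ and $N=2x-\lceil x/2\rceil=\lfloor 3x/2\rfloor$. There is a polynomial $\mathsf c_x(t)\in\mathbb Q[t]$ of degree at most $N$ such that
\[
\Bor(\mathsf C_x(t))=\frac{\mathsf c_x(t)}{(1-2t)^{N+3/2}}.
\]
Hence $\Bor(\mathsf C_x(t))$ is analytic at the origin.
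\end{thm}

The proof in \cite{GMMR} quotes a transform from \cite[Sec.~2.6]{Gov}, inverts it, proves two lemmas on $\Bor$, and rearranges triple sums separately for even and odd $x$. We keep the idea behind Govindarajan's transform, which is to delete isolated edges, and we reprove his bound on what remains by a count of valencies (Lemma \ref{lem:bound}). The new point is to delete only the isolated edges \emph{among the first $2n+1$ variables}. This treats both parities at once, and each partition that remains contributes a single binomial series. The outcome (Theorem \ref{thm:positive}) is
\[
\mathsf c_x(t)=\sum_{j=0}^N\frac{b_j}{j!}\,t^j(1-2t)^{N-j},
\]
where $b_j$ counts an explicit set of partitions. For completeness, Section \ref{sec:coeff} converts this into the double sums given in \cite{GMMR} for the coefficients of $\mathsf c_x(t)$, one of which needs a sign corrected.

\subsection{Counting M-partitions}
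An \emph{M-partition} is a partition which contains all its variables and has socle in degree at least $3$. It is \emph{hydral} if it has as many quadrics as variables. Let $\alpha^n_{n,m}$ count the hydral partitions in $n$ variables with $m$ monomials of degree at least $3$. Put
\begin{equation}\label{eq:Phi}
\Phi_1(t)=\frac t{1-t},\qquad
\Phi_v(t)=\sum_{i\geqslant1}t^{i+v-2}\left(\frac{1-t^i}{1-t}\right)^{v-1}\quad(v\geqslant2).
\end{equation}
For an integer partition $\nu$, let $\mathsf t(\nu)$ be its number of parts equal to $3$, and let $\mathsf s^i(\nu)$ be obtained by removing $i$ of them. Let $\mathsf f(\nu)$ count the ways to split a set of size $|\nu|$ into unordered blocks of sizes $\nu_1,\nu_2,\ldots$ and to mark one element in each block. Finally, put $\Psi_\nu=\prod_j\Phi_{\nu_j}$.\footnote{In \cite{GMMR} this product is introduced through its coefficients, written as an iterated convolution. For empty $\nu$ we have $\mathsf f(\nu)=\Psi_\nu=1$.}

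\begin{thm}[{\cite[Cor.~5.21]{GMMR}}]\label{C}
For every $n\geqslant1$ one has
\[
\sum_{m\geqslant0}\alpha^n_{n,m}t^m=\sum_{\nu\vdash n}\sum_{i=0}^{\mathsf t(\nu)}\binom n{3i}\frac{(3i)!}{6^i\,i!}\,\mathsf f(\mathsf s^i(\nu))\,\Psi_{\mathsf s^i(\nu)}(t)\,t^i,
\]
and this series is rational.
\end{thm}

Let $\alpha_{h_{n,s}}$ count the M-partitions in $n$ variables with exactly $n$ monomials in each degree $1,\ldots,s$ and none in higher degree, with the convention $\alpha_{h_{0,s}}=1$.

\begin{thm}[{\cite[Thm.~5.4]{GMMR}}]\label{D}
For every $s\geqslant3$ one has
\[
\alpha_{h_{n,s}}=\sum_{k=0}^n\binom nk k^{n-k},\qquad
\sum_{n\geqslant0}\alpha_{h_{n,s}}\frac{t^n}{n!}=\exp(t\exp t).
\]
\end{thm}

In \cite{GMMR}, Theorem \ref{D} is proved by induction on $s$, the base case being an analysis of nine ways in which a new cubic can change the Hilbert--Samuel function. Further case analysis gives the structure of hydral partitions, and then Theorem \ref{C}. We obtain the structure first, by counting edges (Theorem \ref{thm:hydral}), and both formulas follow. Edge counts of this kind appear in \cite[Sec.~2.7]{Gov}. In related work, H\`a, Hibi and Zanello \cite{HHZ} classified the Hilbert--Samuel functions $(1,n,n,\ldots)$ of partitions with socle in a single degree.

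\section{Background and notation}

\subsection{Conventions}
We write $(2n+1)!!=1\cdot3\cdots(2n+1)$, $(-1)!!=1$ and $(2n)!!=2^nn!$. A set of size $2n$ has $(2n-1)!!$ perfect matchings. A binomial coefficient with negative lower entry is zero, and $0^0=1$.

Graphs may have loops. A loop counts as an edge and as a cycle, and adds $2$ to the valency of its vertex. A vertex is \emph{isolated} if it has valency $0$. An edge is \emph{isolated} if it joins two vertices of valency $1$.

\subsection{Higher dimensional partitions}
A \emph{partition} in the variables $z_1,\ldots,z_k$ is a finite set $\lambda$ of monomials in these variables, closed under taking divisors. Its \emph{size} is its cardinality, and its \emph{Hilbert--Samuel function} $h_\lambda(i)$ counts its monomials of degree $i$. From now on all partitions contain all their variables, so that the \emph{embedding dimension} $h_\lambda(1)$ equals $k$.

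Let $\mathrm Y^k_d$ be the set of such partitions of size $d$, and let $\mathrm C^k_e\subset \mathrm Y^k_{k+e+1}$ consist of those with socle in degree at least $2$. Their cardinalities are $y^k_d$ and $c^k_e$. An element of $\mathrm Y^k_{k+e+1}$ has exactly $e$ monomials of degree at least $2$.

\subsection{The graph of quadrics}\label{sec:graph}
The graph $G_\lambda$ has the variables as vertices, and an edge joining $z$ and $w$ for each quadric $zw\in\lambda$. A square gives a loop. Since $\lambda$ is closed under taking divisors,
\begin{equation}\label{eq:clique}
\parbox{0.82\textwidth}{\itshape the variables of a monomial of $\lambda$ are pairwise adjacent in $G_\lambda$, and those with exponent at least $2$ carry a loop.}
\end{equation}
So $\lambda$ is the union of its restrictions to the connected components of $G_\lambda$. We call these the \emph{components} of $\lambda$. They have only the monomial $1$ in common, and the socle of $\lambda$ is the union of their socles. Conversely, a union of partitions in disjoint sets of variables is a partition, whose graph is the disjoint union of their graphs.

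By \eqref{eq:clique}, the component on an isolated vertex $z$ is $\{1,z\}$, and the component on an isolated edge $zw$ is $\{1,z,w,zw\}$. A variable lies in the socle exactly when it is an isolated vertex.

\section{Generating functions of partitions}

\subsection{Proof of Theorem \ref{A}}
For every $h\geqslant0$, the sum defining $\gamma_h^{(e)}$ is the coefficient of $t^h$ in $(1-t)^{2e+1}\mathsf Y_e(t)$. We must show that it vanishes when $k=h+1$ is at least $2e+1$. Substituting $i=h-j$ and using $y^0_{e+1}=0$, we have
\[
\gamma_h^{(e)}=\sum_{i=0}^{2e+1}(-1)^i\binom{2e+1}{i}y^{k-i}_{k-i+e+1}.
\]
Now $y^{k-i}_{k-i+e+1}$ counts the $\lambda\in\mathrm Y^k_{k+e+1}$ in which $i$ prescribed vertices are isolated, as one sees by deleting them. By inclusion--exclusion, $\gamma_h^{(e)}$ counts the $\lambda\in\mathrm Y^k_{k+e+1}$ in which none of $z_1,\ldots,z_{2e+1}$ is isolated. There are none, because $G_\lambda$ has at most $e$ edges. \qed

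\subsection{Proof of Theorem \ref{B}}
Fix $x\geqslant0$ and put $N=\lfloor3x/2\rfloor$.

\begin{lemma}\label{lem:bound}
If $\lambda\in\mathrm C^k_e$ and $2e-k=x$, then all but at most $3x$ vertices of $G_\lambda$ lie on isolated edges.
\end{lemma}

\begin{proof}
Every vertex $z$ has valency $\delta_z\geqslant1$, and $\sum_z(\delta_z-1)\leqslant2e-k=x$. A vertex not on an isolated edge is equal or adjacent to some $z$ with $\delta_z\geqslant2$. Each such $z$ accounts for at most $\delta_z+1\leqslant3(\delta_z-1)$ vertices.
\end{proof}

Let $\mathrm A_n$ be the set $\mathrm C^k_e$ counted by $a_n$ in \eqref{eq:a}, so that $2e-k=x$ and $k\in\{2n+1,2n+2\}$. For $\lambda\in\mathrm A_n$, call an edge \emph{removable} if it is isolated and both its ends are among $z_1,\ldots,z_{2n+1}$. Let $b_n$ count the elements of $\mathrm A_n$ with no removable edge.

\begin{theorem}\label{thm:positive}
One has
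\[
\Bor(\mathsf C_x(t))=\sum_{j=0}^N\frac{b_j}{j!}\,\frac{t^j}{(1-2t)^{j+3/2}}.
\]
\end{theorem}

\begin{proof}
If $\lambda\in\mathrm A_j$ has no removable edge, then any isolated edge contains $z_{2j+2}$, so at most one of $z_1,\ldots,z_{2j+1}$ lies on an isolated edge. Lemma \ref{lem:bound} gives $2j\leqslant3x$. Hence $b_j=0$ for $j>N$.

Deleting an isolated edge together with its ends lowers $e$ by $1$ and $k$ by $2$, so it preserves $2e-k$. Given $\lambda\in\mathrm A_n$, delete all its removable edges in this way. An odd number $2j+1$ of the variables $z_1,\ldots,z_{2n+1}$ survive, as does $z_{2n+2}$ if present. Renumbering the survivors in order gives an element of $\mathrm A_j$ with no removable edge. This element, the set of $2j+1$ survivors, and the perfect matching on the $2n-2j$ deleted variables determine $\lambda$, and can be chosen freely. Therefore
\begin{equation}\label{eq:ab}
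a_n=\sum_{j=0}^n b_j\binom{2n+1}{2j+1}(2n-2j-1)!!
=\sum_{j=0}^n b_j\binom nj\frac{(2n+1)!!}{(2j+1)!!},
\end{equation}
where the second equality follows by splitting each factorial into its even and odd factors. Multiply by $t^n/n!$, sum over $n$ and put $m=n-j$:
\[
\Bor(\mathsf C_x(t))=\sum_{j=0}^N\frac{b_j}{j!}\,t^j\sum_{m\geqslant0}(2j+3)(2j+5)\cdots(2j+2m+1)\frac{t^m}{m!}.
\]
The inner sum is the binomial series of $(1-2t)^{-j-3/2}$.
\end{proof}

Taking a common denominator proves Theorem \ref{B}, with
\begin{equation}\label{eq:c}
\mathsf c_x(t)=\sum_{j=0}^N\frac{b_j}{j!}\,t^j(1-2t)^{N-j}.
\end{equation}

\begin{example}\label{ex}
For $x=0$ we have $b_0=1$, so $\mathsf c_0(t)=1$. For $x=1$, the only graph in $\mathrm A_0$ is a loop. The graphs in $\mathrm A_1$ are three paths and three unions of a loop with an isolated edge. Thus $(a_0,a_1)=(1,6)$, $(b_0,b_1)=(1,3)$ and $\mathsf c_1(t)=(1-2t)+3t=1+t$.
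\end{example}

\subsection{The coefficients of the numerator}\label{sec:coeff}
Write $\mathsf c_x(t)=\sum_{h=0}^N\mu_ht^h$. Multiplying $\Bor(\mathsf C_x(t))$ by $(1-2t)^{N+3/2}$ expresses $\mu_h$ through the numbers \eqref{eq:a} as a single sum:
\[
\mu_h=\sum_{i=0}^h(-2)^{h-i}\binom{N+3/2}{h-i}\frac{a_i}{i!}.
\]
The sole purpose of the next corollary is to recover the longer expressions of \cite[Thm.~3.7]{GMMR} as well.

\begin{corollary}
Let $0\leqslant h\leqslant N$. For every $x\geqslant 0$,
\begin{equation}\label{eq:odd}
\mu_h=\sum_{i=0}^h\frac{(-1)^{i+h}a_i}{(2i+1)!!\,i!}\sum_{j=i}^h\binom{N-j}{h-j}\frac{(2j+1)!!\,2^{h-j}}{(j-i)!}.
\end{equation}
If $x>0$ is even, put $\rho_j=\frac{(2j+3)(N-h)}{N-j}-1$ for $0\leqslant j<N$. Then also
\begin{equation}\label{eq:even}
\mu_h=\sum_{i=0}^h\frac{(-1)^{i+h}2^ha_i}{(2i+1)!!}\sum_{j=i}^{N-1}\binom{N-j}{h-j}\binom{j+1}{i+1}\frac{(2j+1)!!}{(2j+2)!!}\,\rho_j.
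\end{equation}
\end{corollary}

\begin{proof}
Equation \eqref{eq:c} and binomial inversion of \eqref{eq:ab} give
\begin{equation}\label{eq:two}
\mu_h=\sum_{j=0}^N(-2)^{h-j}\binom{N-j}{h-j}\frac{b_j}{j!},\qquad
\frac{b_j}{(2j+1)!!}=\sum_{i=0}^j\binom ji\frac{(-1)^{j-i}a_i}{(2i+1)!!}.
\end{equation}
Substituting the second identity into the first yields \eqref{eq:odd}.

Let $x>0$ be even. Let $d_j$ count the elements of $\mathrm A_j$ with no isolated edge, and put $d_{-1}=0$. Lemma \ref{lem:bound} gives $d_N=0$. According to whether or not $z_{2j+2}$ lies on an isolated edge, which for $j=0$ is excluded by $x>0$, we find $b_j=(2j+1)d_{j-1}+d_j$. With this, \eqref{eq:two} becomes
\[
\mu_h=\sum_{j=0}^{N-1}\binom{N-j}{h-j}\frac{(-1)^{h+j}2^h\rho_j\,d_j}{(2j+2)!!},\qquad
\frac{d_j}{(2j+1)!!}=\sum_{i=0}^j\binom{j+1}{i+1}\frac{(-1)^{j-i}a_i}{(2i+1)!!}.
\]
For the first identity, collect the two terms containing $d_j$, using $\binom{N-j-1}{h-j-1}=\frac{h-j}{N-j}\binom{N-j}{h-j}$ and $\rho_j=2j+2-(2j+3)\frac{h-j}{N-j}$. The second follows by induction on $j$ from Pascal's rule. Substituting it into the first yields \eqref{eq:even}.
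\end{proof}

\begin{remark}
Equation \eqref{eq:even} is part (1) of \cite[Thm.~3.7]{GMMR}. It requires $x>0$, since for $x=0$ the inner sum is empty while $\mathsf c_0(t)=1$. For odd $x$, Equation \eqref{eq:odd} is part (2), except that the sign is printed there as $(-1)^{i+j}$ in our indices. This is a misprint: for $x=h=1$ it would give $\mu_1=5$, whereas $\mu_1=1$ by Example \ref{ex}.
\end{remark}

\section{Exact count of M-partitions}

\subsection{Hydral partitions and their components}

\begin{definition}
A \emph{triangle} is the set of divisors of a product of three distinct variables. A \emph{star} on $v\geqslant1$ variables, with \emph{centre} one of them, say $z$, is a partition
\[
\{z^i\mid 0\leqslant i\leqslant p\}\ \cup\ \bigcup_{w\neq z}\{z^iw\mid 0\leqslant i\leqslant p_w\},
\]
where $w$ runs over the other variables, $2\leqslant p_w\leqslant p$, and $p\geqslant3$ if $v=1$.
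\end{definition}

Stars with $v\geqslant2$ are the headstrong M-partitions of \cite{GMMR}, and the next statement corresponds to \cite[Thm.~5.18]{GMMR}.

\begin{theorem}\label{thm:hydral}
A partition in $n\geqslant 1$ variables is hydral if and only if each of its components is a triangle or a star.
\end{theorem}

\begin{proof}
Triangles and stars have socle in degree at least $3$ and as many quadrics as variables, which proves one direction.

Let $\lambda$ be hydral. Every variable divides a quadric of $\lambda$, and every quadric divides a cubic of $\lambda$. So $G_\lambda$ has no isolated vertex, and by \eqref{eq:clique} \emph{every edge lies on a $3$-cycle or has an end carrying a loop}. In particular every component contains a cycle. A connected graph containing a cycle has at least as many edges as vertices. In case of equality it is a spanning tree plus one edge, so the cycle is unique. Since $G_\lambda$ has $n$ edges and $n$ vertices, each component has a unique cycle, which is a $3$-cycle or a loop.

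If it is a $3$-cycle, then every edge of the component lies on it. By \eqref{eq:clique}, all monomials of the component divide the product of the three variables. One of them is a cubic, so the component is a triangle.

If it is a loop at $z$, then every edge of the component contains $z$. By \eqref{eq:clique}, its monomials have the form $z^i$ or $z^iw$. Let $p$ and $p_w\leqslant p$ be the respective largest values of $i$. The socle contains each $z^{p_w}w$, so $p_w\geqslant2$. If $z$ is the only variable, the socle contains $z^p$, so $p\geqslant3$. The component is a star.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Give weight $t^m$ to a partition with $m$ monomials of degree at least $3$. The weight is multiplicative over components. A triangle has weight $t$, and a star has weight $t^{p-2}\prod_wt^{p_w-1}$. The stars with given centre on $v$ given variables thus have total weight $\sum_{p\geqslant3}t^{p-2}=\Phi_1(t)$ if $v=1$, and
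\[
\sum_{p\geqslant2}t^{p-2}\,(t+t^2+\cdots+t^{p-1})^{v-1}=\Phi_v(t)
\]
if $v\geqslant2$. Expanding $(1-t^i)^{v-1}$ in \eqref{eq:Phi} leaves finitely many geometric series, so $\Phi_v$ is rational.

By Theorem \ref{thm:hydral}, a hydral partition is built as follows. Choose $i$ disjoint triangles, in $\binom n{3i}\frac{(3i)!}{6^ii!}$ ways. Split the remaining variables into blocks, of sizes $\kappa\vdash n-3i$, and mark a centre in each, in $\mathsf f(\kappa)$ ways. Then put a star on each block. Hence
\[
\sum_{m\geqslant0}\alpha^n_{n,m}t^m=\sum_{0\leqslant 3i\leqslant n}\ \sum_{\kappa\vdash n-3i}\binom n{3i}\frac{(3i)!}{6^i\,i!}\,\mathsf f(\kappa)\,\Psi_\kappa(t)\,t^i.
\]
This is a finite sum of rational functions. It is the claimed formula, because $\kappa=\mathsf s^i(\nu)$ for a unique $\nu\vdash n$ with $\mathsf t(\nu)\geqslant i$. \qed

\subsection{Proof of Theorem \ref{D}}
For $n\geqslant1$ the partitions in question are hydral. A triangle or a star on $v$ variables has at most $v$ monomials in any degree. So the condition on $h_\lambda$ says that every component on $v$ variables has exactly $v$ monomials in each degree $1,\ldots,s$, and none beyond. This excludes triangles, which have only one cubic. For a star it means that $p=s$ and $p_w=s-1$ for all $w$.

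Such a partition therefore amounts to a set of $k$ centres, together with an arbitrary map from the other $n-k$ variables to the centres. This proves the first formula, and then
\[
\sum_{n\geqslant0}\alpha_{h_{n,s}}\frac{t^n}{n!}=\sum_{k\geqslant0}\frac{t^k}{k!}\exp(kt)=\exp(t\exp t),
\]
which is the second. \qed

\end{document}
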